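\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\la{\langle}
\def\ra{\rangle}
\def\dd{\mathrm{d}}
\def\supp{\operatorname{supp}}
\def\im{\operatorname{im}}
\def\rc{\mathrm{c}}
\def\rsc{\mathrm{sc}}
\def\rtc{\mathrm{tc}}
\def\rpc{\mathrm{pc}}
\def\rfc{\mathrm{fc}}
\def\all{\mathrm{all}}
\def\HH{\mathrm{H}}
\def\cH{\check{\mathrm{H}}}
\def\E{\mathcal{E}}
\def\bw{{\textstyle\bigwedge}}

\begin{document}

\title[Optimal observables for linear gauge theories]
{Optimal spaces of observables for linear gauge theories on arbitrary backgrounds via causally restricted cohomologies}
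\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space of observables is optimal if it separates gauge classes of solutions and has no redundant elements.
Benini proved optimality for Maxwell $k$-forms by a Poincar\'e duality between spacelike compact and timelike
compact de Rham cohomologies. We extend both results to complexes of differential operators that admit retarded
and advanced solutions, assuming only a condition on the principal symbols of the gauge symmetry.
For Lorentz covariant symbols this condition is ordinary ellipticity.
In particular, the observables of linearized gravity and of linearized Einstein--Yang--Mills--Higgs theory are
optimal around every globally hyperbolic solution. We also determine the radical of the presymplectic form,
answering a question of Fewster and Hunt. Examples on an open subset of Minkowski spacetime show that
both separability and non-redundancy can fail without the condition on the symbols.
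\end{abstract}

\maketitle

\section{Introduction}
A linear gauge theory on a globally hyperbolic spacetime has a field equation $Pu=0$ and gauge transformations
$u\mapsto u+K\lambda$. Its standard observables are the functionals $u\mapsto\la u,\alpha\ra$, where $\alpha$ is smooth,
compactly supported and conserved, $K^\dagger\alpha=0$. Two test sections are identified when they differ by
$P^\dagger\beta$ with $\beta$ compactly supported. Following \cite{Ben16}, we call the resulting space $\E$
{\em optimal} if it has the two properties below.
\begin{description}
\item[Separability] A solution on which all observables vanish is pure gauge.
\item[Non-redundancy] An observable which vanishes on all solutions is zero in $\E$.
\end{description}

In \cite{Ben16} optimality is proved for the vector potential and the Faraday tensor of any degree on spacetimes
with a finite good cover. The main tool is a duality between de Rham cohomologies with spacelike compact and
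timelike compact support. This duality was found independently by Khavkine \cite{Kha16}, and it is known not to
need the finite good cover. Recently Costeri, Murro, Schmid and Singh \cite{CMSS26} proved optimality for
Yang--Mills theory linearized around a {\em flat} connection. For linearized gravity, Fewster and Hunt \cite{FH13}
treated {\em compact} Cauchy surfaces. They conjectured that their non-degeneracy theorem extends to a large class of
non-compact ones; see also \cite{HS13} and \cite[Remark 3.9]{CMSS26}. Khavkine \cite{Kha14,Kha17} formulated sufficient
conditions in terms of a compatibility complex for $K$ and studied them on backgrounds of {\em constant curvature}.
Compatibility operators are known on some other special backgrounds, see \cite{CELM23}.
On a general background this route is obstructed, because the dimension of the space of local solutions of
$K\lambda=0$ may vary from point to point.

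We use no compatibility complex, and we make no assumption on curvature or topology.
We ask only that the symbol sequence of the gauge symmetry be exact at all non-zero {\em complex} covectors.
For an irreducible symmetry this means that the symbol of $K$ is injective there. The results are as follows.
\begin{description}
\item[Duality] For a complex admitting retarded and advanced solutions, spacelike compact cohomology pairs
non-degenerately with the timelike compact cohomology of the transposed complex, in all degrees.
It suffices that the symbol condition hold in one out of any three consecutive degrees (Theorem \ref{thmDuality}).
\item[Optimality] The observables of the corresponding gauge theories are optimal (Theorem \ref{thmOptimal}).
This contains the optimality results quoted above. It also covers gravity, Yang--Mills fields, scalars and forms,
coupled together and linearized around an arbitrary solution (Theorem \ref{thmGravity}).
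The non-degeneracy conjectured in \cite{FH13} holds on all globally hyperbolic Einstein spacetimes.
\item[Limits] The unconditional statement, that every linear gauge theory has optimal observables, is false.
It fails even for an elliptic gauge symmetry and a normally hyperbolic gauge-fixed operator
(Theorem \ref{thmCounter}). Moreover ``three'' cannot be replaced by ``four'' in the duality theorem.
We do not claim that the symbol condition is necessary for each individual theory.
\end{description}

Several ingredients have a history. Injectivity of a symbol at complex covectors, and its use through the
Nullstellensatz and Sobolev's integral representation, are classical \cite{Smi70}.
Isett, Mao, Oh and Tao \cite{IMOT25} construct, under this condition, solution operators with prescribed supports
for a single operator with variable coefficients. Kupferman and Leder \cite{KL23} describe the range of the Killing
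operator on compact Riemannian manifolds with boundary. Thus Section \ref{secCompact} is close to known results when the
symmetry is irreducible. Constant rank over $\bbC$ is studied for constant coefficients in \cite{GS22}.
The idea of deducing finiteness from support-preserving pseudodifferential homotopies is taken from the
treatment of the de Rham complex by Costabel and McIntosh \cite{CM10}.
The homological handling of Green's operators follows \cite{Kha16,BMS23}.
The counterexamples are modelled on the failure of Serre duality for non-Hausdorff Dolbeault cohomology \cite{Ser55}.

Section \ref{secLor} fixes the notation for supports. Section \ref{secComplexes} introduces the complexes and
rephrases duality as a Fredholm alternative. The alternative is proved on compact regions in Section \ref{secCompact} and on
non-compact ones in Section \ref{secNoncompact}. Section \ref{secDuality} contains the duality theorem, and
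Section \ref{secObs} the results on observables and the counterexamples.

\section{Lorentzian geometry}\label{secLor}
Let $M$ be a globally hyperbolic spacetime of dimension $m\geq2$. We fix a Cauchy temporal function
$t:M\to\bbR$ \cite{BS05}. We use the following classes of closed subsets of $M$:
\begin{enumerate}
\item[{\bf c:}] compact sets;
\item[{\bf sc:}] sets contained in the union of the causal future and past of a compact set;
\item[$\boldsymbol{\pm}$:] sets contained in the causal future ($+$) or past ($-$) of a compact set;
\item[{\bf pc/fc:}] sets meeting each set of class $-$ (respectively $+$) in a compact set;
\item[{\bf tc:}] sets which are both pc and fc;
\item[{\bf all:}] all closed sets.
\end{enumerate}
The set $\{t\geq a\}$ is pc, and it meets each sc set in a set of class $+$. The time-reversed statements hold too.
Sets of class $\pm$ are pc and fc respectively. See \cite{San13,Bar15} for these facts.

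Vector bundles are real and of finite rank. We write $\Gamma_s(E)$ for the smooth sections of $E$ with support of class $s$,
and $\Gamma=\Gamma_\all$. Cutting off with a function of $t$ shows that the sequences
\begin{equation}\label{eqSES}
0\to\Gamma_\rc\to\Gamma_+\oplus\Gamma_-\to\Gamma_\rsc\to0\,,\qquad
0\to\Gamma_\rtc\to\Gamma_\rpc\oplus\Gamma_\rfc\to\Gamma\to0
\end{equation}
are exact, the maps being $u\mapsto(u,u)$ and $(u_+,u_-)\mapsto u_+-u_-$.

Integration pairs sections of $E$ and $E^*$ whose supports meet in a compact set. The pairing is denoted by
$\la\cdot,\cdot\ra$, and $D^\dagger$ is the formal transpose of an operator $D$. We set
$\rc^*=\all$, $\all^*=\rc$, $\rsc^*=\rtc$ and $\rtc^*=\rsc$, so that $\Gamma_s(E)$ is paired with $\Gamma_{s^*}(E^*)$.
Finally, $\ker_sD$ is the kernel of $D$ in $\Gamma_s$.

\section{Complexes, cohomology and the Fredholm alternative}\label{secComplexes}
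A {\em complex} $(F,Q)$ is a sequence of linear differential operators $Q_k:\Gamma(F^k)\to\Gamma(F^{k+1})$,
$k\in\mathbb{Z}$, with $Q_kQ_{k-1}=0$. The operators $Q_k^\dagger$ form the {\em transposed complex}. We put
\[
\HH^k_s=\ker_sQ_k\big/Q_{k-1}\Gamma_s\,,\qquad\cH^k_s=\ker_sQ_{k-1}^\dagger\big/Q_k^\dagger\Gamma_s\,.
\]
For $s\in\{\rc,\rsc,\rtc,\all\}$ integration induces a pairing
\begin{equation}\label{eqPairing}
\la\cdot,\cdot\ra:\HH^k_s\times\cH^k_{s^*}\to\bbR\,.
\end{equation}

\begin{definition}
A differential operator $D$ satisfies the {\em $s$-alternative} if each $f\in\Gamma_s$ which annihilates
$\ker_{s^*}D^\dagger$ belongs to $D\Gamma_s$.
\end{definition}

A section annihilating $\ker_{s^*}Q_{k-1}^\dagger$ annihilates $Q_k^\dagger\Gamma_\rc$, so it lies in the kernel of $Q_k$.
Hence \eqref{eqPairing} is non-degenerate in the first argument if and only if $Q_{k-1}$ satisfies the $s$-alternative.
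Likewise it is non-degenerate in the second if and only if $Q_k^\dagger$ satisfies the $s^*$-alternative.

\begin{definition}
A complex is {\em causal} if both it and its transpose are exact on $\Gamma_s$ for $s\in\{+,-,\rpc,\rfc\}$.
\end{definition}

\begin{remark}\label{remWitness}
Causality is usually checked with a {\em Green's witness} \cite{BMS23}. Let $Y$ be a differential operator of degree $-1$,
and suppose that $\Delta=QY+YQ$ and $\Delta^\dagger$ are bijective on these four spaces. This is the case if $\Delta$ is
normally hyperbolic \cite{BGP07,Bar15}. Since $\Delta$ commutes with $Q$, the equation $Qf=0$ gives $f=QY\Delta^{-1}f$.
The same argument applies to the transpose, so the complex is causal.
\end{remark}

\begin{lemma}\label{lemShift}
Let $(F,Q)$ be causal. Then $Q_{k-1}$ satisfies the $\rsc$-alternative if and only if $Q_k$ satisfies the $\rc$-alternative.
Also, $Q_{k-1}$ satisfies the $\all$-alternative if and only if $Q_k$ satisfies the $\rtc$-alternative.
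\end{lemma}

\begin{proof}
The long exact sequences of \eqref{eqSES} give isomorphisms
\begin{align}
\HH^{k+1}_\rc&\to\HH^k_\rsc\,,&[f]&\mapsto[u_+-u_-]\,,&Q_ku_\pm&=f\,,\label{eqG}\\
\cH^k_\rtc&\to\cH^{k+1}_\all\,,&[\omega]&\mapsto[v_+-v_-]\,,&Q_k^\dagger v_\pm&=\omega\,,\nonumber
\end{align}
where $u_\pm\in\Gamma_\pm$, $v_+\in\Gamma_\rpc$ and $v_-\in\Gamma_\rfc$.
The supports of $u_\pm$ and $v_\mp$ meet in a compact set, so $\la u_\pm,\omega\ra=\la f,v_\mp\ra$.
Therefore $\la u_+-u_-,\omega\ra=-\la f,v_+-v_-\ra$, and the isomorphisms identify the two pairings up to sign.
This proves the first statement. The second follows on exchanging the roles of the two sequences in \eqref{eqSES}.
\end{proof}

For each differential operator $D$ we fix an integer $n_D$ bounding its order. The symbol $\sigma_D(x,\zeta)$ is obtained from the
terms of order $n_D$ by replacing $\partial$ with $\zeta$. It is a homogeneous polynomial in $\zeta$, acting on the complexified fibres.

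\begin{definition}
A pair $(L,K)$ of differential operators with $KL=0$ is {\em $\bbC$-exact} if
\[
\ker\sigma_K(x,\zeta)=\im\sigma_L(x,\zeta)\qquad\text{for all }x\in M,\ 0\neq\zeta\in T^*_xM\otimes\bbC\,.
\]
A complex is $\bbC$-exact in degree $k$ if $(Q_{k-1},Q_k)$ is $\bbC$-exact.
\end{definition}

If $(L,K)$ is $\bbC$-exact, so is $(K^\dagger,L^\dagger)$. Terms of lower order play no role in the condition.

\begin{lemma}\label{lemCovariant}
Let $KL=0$. Suppose that at each point $\sigma_L$ and $\sigma_K$ are equivariant under the connected Lorentz group or a cover of it,
and that $\ker\sigma_K=\im\sigma_L$ at all real $\zeta\neq0$. Then $(L,K)$ is $\bbC$-exact.
\end{lemma}

\begin{proof}
Exactness fails where $\operatorname{rank}\sigma_L+\operatorname{rank}\sigma_K$ is less than the dimension of the middle fibre.
This set is an algebraic cone. It is invariant under the connected Lorentz group, hence under its Zariski closure $SO(m,\bbC)$.
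Up to scaling, the non-null complex covectors form one orbit of $SO(m,\bbC)$. The non-zero null ones form one orbit if $m\geq3$, and two lines if $m=2$.
In Lorentzian signature each of these orbits contains a real covector.
\end{proof}

\section{Cohomology on compact regions}\label{secCompact}
In this section and the next, $M$ may be any manifold with a volume density, and
\[
\Gamma(U)\xrightarrow{\ L\ }\Gamma(W)\xrightarrow{\ K\ }\Gamma(V)
\]
is a $\bbC$-exact pair. The case $U=0$ is allowed.

\begin{lemma}\label{lemAlgebra}
Near each $x_0\in M$, in a chart and local frames, there are an integer $N\geq\max(1,n_L,n_K)$ and real matrices $a_\beta(x,\zeta)$,
$b_\beta(x,\zeta)$, indexed by the multi-indices $|\beta|=N$, such that
\[
\sigma_La_\beta+b_\beta\sigma_K=\zeta^\beta\cdot1\,.
\]
They are smooth in $x$ and homogeneous polynomials in $\zeta$, of degrees $N-n_L$ and $N-n_K$.
\end{lemma}

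\begin{proof}
Let $\mathcal R$ be the ring of germs at $x_0$ of smooth complex functions. Let $I$ be the set of $p\in\mathcal R[\zeta]$ such that
$p\cdot1=\sigma_La+b\sigma_K$ for some matrices $a,b$ over $\mathcal R[\zeta]$. It is a homogeneous ideal.

Given $\zeta_0\neq0$, exactness provides constant matrices $a,b$ such that $T=\sigma_La+b\sigma_K$ is the identity at $(x_0,\zeta_0)$.
Since $\sigma_K\sigma_L=0$, each positive power of $T$ has the form $\sigma_La'+b'\sigma_K$.
By the Cayley--Hamilton theorem $\det T\in I$. Thus the ideal of $\bbC[\zeta]$ obtained by evaluating $I$ at $x_0$ has no zero outside the origin.

By the Nullstellensatz, for large $N$ there are homogeneous $p_\beta\in I$ of degree $N$ with $p_\beta(x_0,\zeta)=\zeta^\beta$.
The matrix of their coefficients is the identity at $x_0$, hence invertible over $\mathcal R$. So $\zeta^\beta\in I$.
It remains to take homogeneous components and real parts.
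\end{proof}

A {\em region} is a closed set $\Omega\subseteq M$ which, near each of its points, has the form $\{f_1\geq0,\dots,f_r\geq0\}$,
where $r\geq0$ and the $f_i$ vanish at the point and have independent differentials.
A region is the closure of its interior. Hence a smooth section vanishing on $\Omega$ vanishes there to infinite order.
It is then annihilated by each compactly supported distribution with support in $\Omega$ \cite[Theorem 2.3.3]{Hor}.

We use the pseudodifferential calculus of \cite[Section 18.1]{Hor}. A properly supported operator $T$ is called {\em adapted} to $\Omega$
if its kernel vanishes on $\operatorname{int}\Omega\times(M\setminus\Omega)$. This has two consequences:
\begin{enumerate}
\item[1.] $T^\dagger$ preserves the distributions supported in $\Omega$. Indeed, for $u$ compactly supported in $M\setminus\Omega$, the section $Tu$ vanishes on $\Omega$.
\item[2.] $T$ preserves the smooth sections vanishing on $\Omega$. This follows from 1 by duality.
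\end{enumerate}
Property 2 implies in turn that $T$ is adapted, so products of adapted operators are adapted. Differential operators are adapted.

\begin{lemma}\label{lemParametrix}
For each region $\Omega$ there are adapted pseudodifferential operators $A$, $B$ and $S$, with $S$ smoothing, such that
\begin{equation}\label{eqParametrix}
1=LA+BK+S\,.
\end{equation}
\end{lemma}

\begin{proof}
Each point has a neighbourhood $O$ in a chart, an open cone $\mathcal C\subset\bbR^m$ and a radius $r_0>0$ such that
$x-y\in\Omega$ whenever $x\in\Omega\cap O$, $y\in\mathcal C$ and $|y|<r_0$. At a boundary point, take a narrow cone around a vector on which
all $\dd f_i$ are negative. At other points any cone will do.
Consequently $u\mapsto\varphi\,(\kappa*u)$ is adapted if $\varphi$ is supported in $O$ and $\kappa$ in
$(\mathcal C\cup\{0\})\cap\{|y|<r_0\}$. We take $O$ so small that Lemma \ref{lemAlgebra} applies on it.

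Let $\psi$ be a smooth function on the unit sphere, supported in $\mathcal C$ and with integral $1$. For $|\beta|=N$ put
\[
\kappa^0_\beta(y)=\frac{N}{\beta!}\,\frac{y^\beta}{|y|^m}\,\psi\Big(\frac y{|y|}\Big)\,.
\]
For a test function $f$ and a unit vector $\vartheta$ one has
$f(0)=\frac{(-1)^N}{(N-1)!}\int_0^\infty r^{N-1}\partial_r^Nf(r\vartheta)\,\dd r$. Averaging with $\psi$ shows that
$\sum_\beta\partial^\beta\kappa_\beta^0$ is the Dirac measure at $0$.
Let $\kappa_\beta$ be $\kappa^0_\beta$ times a cutoff which equals $1$ near $0$ and is supported in $\{|y|<r_0\}$.
The Fourier transform of $\kappa^0_\beta$ is homogeneous of degree $-N$ and smooth away from $0$ \cite[Theorems 7.1.16 and 7.1.18]{Hor}.
So convolution with $\kappa_\beta$ is a pseudodifferential operator of order $-N$.

Take a locally finite cover by such charts and a subordinate partition of unity $\varphi_\nu$. With the data of the $\nu$-th chart in the $\nu$-th term, set
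\[
A_0u=\sum_{\nu,\beta}\varphi_\nu\,a_\beta(x,\partial)(\kappa_\beta*u)\,,\qquad
B_0u=\sum_{\nu,\beta}\varphi_\nu\,b_\beta(x,\partial)(\kappa_\beta*u)\,.
\]
These operators are adapted and have orders $-n_L$ and $-n_K$. By Lemma \ref{lemAlgebra}, $R_1=1-LA_0-B_0K$ has order $-1$.

For $j\geq1$ define
\[
A_j=A_0R_j\,,\qquad B_j=B_0KR_jB_0\,,\qquad R_{j+1}=R_j-LA_j-B_jK\,.
\]
Then $R_j=1-L\sum_{i<j}A_i-\sum_{i<j}B_iK$, hence $KR_jL=0$. It follows that
\[
R_{j+1}=R_1R_j+B_0KR_j(1-B_0K)=R_1R_j+B_0KR_jR_1\,.
\]
By induction $R_j$, $A_j$ and $B_j$ are adapted, of orders $-j$, $-n_L-j$ and $-n_K-j$.

It remains to choose adapted asymptotic sums $A\sim\sum A_j$ and $B\sim\sum B_j$.
Multiply the kernel of each $A_j$ by a fixed properly supported cutoff equal to $1$ near the diagonal. The result $A_j'$ is adapted and differs from $A_j$ by a smoothing operator.
Let $J_\epsilon u=\sum_\nu\varphi_\nu\,(\varrho_{\nu,\epsilon}*u)$, where $\varrho_{\nu,\epsilon}(y)=\epsilon^{-m}\varrho_\nu(y/\epsilon)$ and $\varrho_\nu$
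is a smooth function of integral $1$ supported in the $\nu$-th truncated cone. For $0<\epsilon\leq1$ the operator $J_\epsilon$ is smoothing and adapted.
Moreover $1-J_\epsilon\to0$ among operators of order $1$, since $1-\hat\varrho_\nu(\epsilon\xi)\to0$ in the symbol class $S^1$.
So $A_j'(1-J_\epsilon)\to0$ in order $1-n_L-j$.

By the usual diagonal choice of $\epsilon_j$, each tail $\sum_{j\geq i}A'_j(1-J_{\epsilon_j})$ converges in order $1-n_L-i$.
The full sum $A$ is then adapted, and $A\sim\sum A_j$. Construct $B$ in the same way and define $S$ by \eqref{eqParametrix}.
\end{proof}

For a region $\Omega$, let $\Gamma(\Omega)$ be the quotient of $\Gamma$ by the sections vanishing on $\Omega$, and let $\Gamma_\Omega\subseteq\Gamma$
be the space of sections supported in $\Omega$. Both are Fr\'echet spaces. Adapted operators act on $\Gamma(\Omega)$, and their transposes act on $\Gamma_\Omega$.
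For compact $\Omega$ the two spaces, taken for dual bundles, are paired non-degenerately by integration. We write
\[
Z(\Omega)=\{z\in\Gamma(\Omega):Kz=0\}\,,\qquad\HH(\Omega)=Z(\Omega)/L\Gamma(\Omega)\,.
\]

\begin{theorem}\label{thmCompact}
Let $\Omega$ be a compact region and let $D$ be $L$ or $K$.
\begin{enumerate}
\item[a.] $D\Gamma(\Omega)$ is the annihilator of the kernel of $D^\dagger$ in $\Gamma_\Omega$.
\item[b.] $D^\dagger\Gamma_\Omega$ is the annihilator of the kernel of $D$ in $\Gamma(\Omega)$.
\item[c.] $\HH(\Omega)$ is finite dimensional. Each linear functional on it is represented by some $w\in\Gamma_\Omega$ with $L^\dagger w=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Riesz theory in the following form: if a continuous operator $S$ on a Fr\'echet space maps a neighbourhood of zero into a compact set,
then $1-S$ has closed range of finite codimension \cite[Chapter VIII]{RR73}.

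The operator $S$ in \eqref{eqParametrix} has a smooth kernel, and $Su$ on $\Omega$ is an integral over $\Omega$.
So $S$ maps $\{\sup_\Omega|u|<1\}$ to a bounded, hence relatively compact, subset of $\Gamma(\Omega)$.
On $Z(\Omega)$ we have $1-S=LA$. Thus $S$ preserves $Z(\Omega)$, and $L\Gamma(\Omega)\supseteq(1-S)Z(\Omega)$.
Therefore $L\Gamma(\Omega)$ is closed and of finite codimension in $Z(\Omega)$.
The same argument, applied to $1-S^\dagger=K^\dagger B^\dagger$ on the kernel of $L^\dagger$ in $\Gamma_\Omega$, shows that $K^\dagger\Gamma_\Omega$ is closed.

In a and b only one inclusion needs proof. We start with $D=K$.
Suppose that $h$ is smooth and $\lambda$ is a compactly supported distribution with
\begin{equation}\label{eqWeak}
\la\lambda,K^\dagger\omega\ra=\la h,\omega\ra\qquad\text{for all }\omega\in\Gamma_\Omega\,.
\end{equation}
The section $\lambda'=Bh+S\lambda$ is smooth. If $w\in\Gamma_\Omega$ and $L^\dagger w=0$, then $w=K^\dagger B^\dagger w+S^\dagger w$ with
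$B^\dagger w\in\Gamma_\Omega$. Hence $\la\lambda,w\ra=\la\lambda',w\ra$. Taking $w=K^\dagger\omega$ gives $K\lambda'=h$ on $\Omega$.

Now let $h$ annihilate the kernel of $K^\dagger$ in $\Gamma_\Omega$. By the open mapping theorem, $K^\dagger\omega\mapsto\la h,\omega\ra$ is continuous on
$K^\dagger\Gamma_\Omega$. By Hahn--Banach it extends to a $\lambda$ satisfying \eqref{eqWeak}. This proves a for $K$.

Next let $w\in\Gamma_\Omega$ annihilate $Z(\Omega)$, so that $L^\dagger w=0$. If $w\notin K^\dagger\Gamma_\Omega$, there is a $\lambda$ satisfying \eqref{eqWeak} with $h=0$
and $\la\lambda,w\ra\neq0$. Then $\lambda'\in Z(\Omega)$ and $\la\lambda',w\ra\neq0$, a contradiction. This proves b for $K$.

For $D=L$, let $y\in\Gamma_\Omega$ and let $\tau$ be a continuous functional on $\Gamma(\Omega)$, that is, a distribution supported in $\Omega$.
Suppose that $\la L\mu,\tau\ra=\la\mu,y\ra$ for all $\mu$. Then $\tau'=A^\dagger y+S^\dagger\tau$ lies in $\Gamma_\Omega$.
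For $z\in Z(\Omega)$ the identity $z=LAz+Sz$ gives $\la z,\tau\ra=\la z,\tau'\ra$. In particular $L^\dagger\tau'=y$.

If $y$ annihilates the kernel of $L$ in $\Gamma(\Omega)$, such a $\tau$ exists because $L\Gamma(\Omega)$ is closed. This proves b.
If $z$ annihilates the kernel of $L^\dagger$ in $\Gamma_\Omega$, then $z\in Z(\Omega)$. Were $z\notin L\Gamma(\Omega)$, we could choose $\tau$ with $y=0$ and
$\la z,\tau\ra\neq0$, and $\tau'$ would give a contradiction. This proves a.

Finally, by a for $L$, the functionals described in c separate the points of the finite dimensional space $\HH(\Omega)$. So they exhaust its dual.
\end{proof}

\section{Cohomology on non-compact regions}\label{secNoncompact}
Let $X$ be either $M$ or a region with smooth boundary. We cut $X$ into compact regions. By Theorem \ref{thmCompact},
the obstruction to gluing local solutions is then a matter of linear algebra.

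Choose a proper smooth function $\rho:M\to[0,\infty)$. By Sard's theorem there are $0<r_1<r_2<\cdots\to\infty$ which are regular values of
both $\rho$ and $\rho|_{\partial X}$. Put $r_{-1}=-1$. For $j\geq1$ the sets
\[
\Omega_j=X\cap\{r_{2j-3}\leq\rho\leq r_{2j}\}\,,\qquad C_j=\Omega_j\cap\Omega_{j+1}=X\cap\{r_{2j-1}\leq\rho\leq r_{2j}\}
\]
are compact regions, possibly empty. Let $\chi_j$ be a smooth function which is $0$ near $\{\rho\leq r_{2j-1}\}$ and $1$ near $\{\rho\geq r_{2j}\}$.
With $\chi_0=1$, the functions $\theta_j=\chi_{j-1}-\chi_j$ form a partition of unity. We call a family indexed by $j$ {\em finite} if almost all its members are zero.

Suppose that $\lambda_j$ and $\mu_j$ are smooth sections on $M$ with $K\lambda_j=h$ on $\Omega_j$ and $\lambda_j-\lambda_{j+1}=L\mu_j$ on $C_j$. Set
\begin{equation}\label{eqGlue}
\lambda=\sum_j\big(\theta_j\lambda_j-[L,\chi_j]\mu_j\big)\,.
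\end{equation}
This equals $\lambda_j-L(\chi_j\mu_j)$ on $C_j$, and it equals $\lambda_j$ near the points of $\Omega_j\setminus(C_{j-1}\cup C_j)$.
Hence $K\lambda=h$ on $X$. If the families are finite, $\lambda$ has compact support.

Consider the map $\Theta$ and its transpose $\Theta'$ given by
\begin{align*}
\Theta&:\textstyle\prod_j\HH(\Omega_j)\to\prod_j\HH(C_j)\,,&(\Theta z)_j&=z_j-z_{j+1}\,,\\
\Theta'&:\textstyle\prod_j\HH(C_j)^*\to\prod_j\HH(\Omega_j)^*\,,&(\Theta'v)_j&=v_j-v_{j-1}\,,
\end{align*}
where $v_0=0$. Both preserve finite families. Since the factors are finite dimensional, each product is the algebraic dual of the direct sum of the dual factors.
For any linear map $T$ with algebraic transpose $T^*$, one has $\im T=(\ker T^*)^\perp$ and $\im T^*=(\ker T)^\perp$. We obtain:
\begin{enumerate}
\item[$(*)$] A family annihilating the finite elements of $\ker\Theta'$ lies in $\im\Theta$.
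A finite family annihilating all of $\ker\Theta'$ is the image under $\Theta$ of a finite family.
The same holds with $\Theta$ and $\Theta'$ exchanged.
\end{enumerate}

\begin{theorem}\label{thmNoncompact}
Let $h\in\Gamma(V)$ and $w\in\Gamma_X(W^*)$.
\begin{enumerate}
\item[a.] If $h$ annihilates all compactly supported $\omega\in\Gamma_X$ with $K^\dagger\omega=0$, then $h=K\lambda$ on $X$ for some $\lambda\in\Gamma(W)$.
\item[b.] If $X\cap\supp h$ is compact and $h$ annihilates all $\omega\in\Gamma_X$ with $K^\dagger\omega=0$, then $h=K\lambda$ on $X$ for some $\lambda\in\Gamma_\rc(W)$.
\item[c.] If $w$ annihilates all $\lambda\in\Gamma_\rc(W)$ with $K\lambda=0$ on $X$, then $w=K^\dagger\omega$ for some $\omega\in\Gamma_X$.
\item[d.] If $w$ has compact support and annihilates all $\lambda\in\Gamma(W)$ with $K\lambda=0$ on $X$, then $w=K^\dagger\omega$ for some compactly supported $\omega\in\Gamma_X$.
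\end{enumerate}
\end{theorem}

\begin{proof}
We prove a and b together. Theorem \ref{thmCompact}a gives $\lambda_j$ with $K\lambda_j=h$ on $\Omega_j$. In case b we choose this family finite.
Let $c_j=[\lambda_j-\lambda_{j+1}]\in\HH(C_j)$.

Take $v\in\ker\Theta'$, finite in case a. Represent it by sections $v_j\in\Gamma_{C_j}$ with $L^\dagger v_j=0$, choosing $0$ for the zero functional.
Then $v_j-v_{j-1}$ annihilates $Z(\Omega_j)$. By Theorem \ref{thmCompact}b it equals $K^\dagger\omega_j$ with $\omega_j\in\Gamma_{\Omega_j}$.
In case a we choose the family $\omega_j$ finite. The locally finite sum $\omega=\sum_j\omega_j$ lies in $\Gamma_X$, and $K^\dagger\omega=0$ by telescoping. Hence
\[
0=\la h,\omega\ra=\sum_j\la\lambda_j,v_j-v_{j-1}\ra=\sum_j\la c_j,v_j\ra\,,
\]
all sums being finite. By $(*)$ we have $c=\Theta z$, with $z$ finite in case b.
Subtract representatives of the $z_j$ from the $\lambda_j$. Then $\lambda_j-\lambda_{j+1}\in L\Gamma(C_j)$, and \eqref{eqGlue} gives the required $\lambda$.

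We turn to c and d. Since $w$ annihilates $L\Gamma_\rc$, we have $L^\dagger w=0$. Put $y_j=L^\dagger(\chi_jw)=[L^\dagger,\chi_j]w\in\Gamma_{C_j}$. For each $\mu$,
\begin{equation}\label{eqY}
\la\mu,y_j\ra=-\la[L,\chi_j]\mu,w\ra\,.
\end{equation}
If $L\mu=0$ on $C_j$, then $[L,\chi_j]\mu$ has compact support and is annihilated by $K$ on $X$, by \eqref{eqGlue} with all $\lambda_i=0$.
So \eqref{eqY} vanishes for such $\mu$. By Theorem \ref{thmCompact}b, $y_j=L^\dagger v_j$ with $v_j\in\Gamma_{C_j}$. In case d we choose this family finite.
With $v_0=0$, the sections
\[
w_j=\theta_jw+v_j-v_{j-1}\in\Gamma_{\Omega_j}
\]
satisfy $L^\dagger w_j=0$ and $\sum_jw_j=w$. In particular $w_j$ defines a functional on $\HH(\Omega_j)$.

Take an element of $\ker\Theta$, finite in case c. Represent it by sections $z_j$ with $z_j-z_{j+1}=L\mu_j$ on $C_j$, and let $z$ be the glued section \eqref{eqGlue}.
Then $Kz=0$ on $X$, and we can arrange that $z$ has compact support in case c. By the hypothesis and \eqref{eqY},
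\begin{align*}
0=\la z,w\ra&=\sum_j\la z_j,\theta_jw\ra+\sum_j\la\mu_j,L^\dagger v_j\ra\\
&=\sum_j\la z_j,\theta_jw\ra+\sum_j\la z_j-z_{j+1},v_j\ra=\sum_j\la z_j,w_j\ra\,.
\end{align*}
By $(*)$ and Theorem \ref{thmCompact}c there are $v'_j\in\Gamma_{C_j}$, forming a finite family in case d, such that $w_j-v'_j+v'_{j-1}$ annihilates $Z(\Omega_j)$.
Here $v'_0=0$. By Theorem \ref{thmCompact}b this section equals $K^\dagger\omega_j$ with $\omega_j\in\Gamma_{\Omega_j}$, and in case d almost all $\omega_j$ can be taken to be zero.
Then $\omega=\sum_j\omega_j$ satisfies $K^\dagger\omega=w$.
\end{proof}

\section{Poincar\'e duality between $\HH_\rsc$ and $\cH_\rtc$}\label{secDuality}
We return to a globally hyperbolic spacetime $M$. Fix a smooth function $\chi$ of $t$ with $\chi=1$ for $t\leq-1/2$ and $\chi=0$ for $t\geq1/2$.

\begin{lemma}\label{lemRange}
Let $(F,Q)$ be a complex which is $\bbC$-exact in degree $k$.
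\begin{enumerate}
\item[a.] $Q_{k-1}$, $Q_k$ and their transposes satisfy the $\rc$- and the $\all$-alternative.
\item[b.] If the complex is causal, then $Q_{k+1}$ and $Q_{k-2}^\dagger$ satisfy the $\rc$-alternative, while $Q_{k+1}^\dagger$ and $Q_{k-2}$ satisfy the $\all$-alternative.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement a is Theorem \ref{thmNoncompact} with $X=M$, applied to the pairs $(Q_{k-1},Q_k)$ and $(Q_k^\dagger,Q_{k-1}^\dagger)$.
In b it suffices to treat $Q_{k+1}$ and $Q_{k+1}^\dagger$, the other claims being the same ones for the transposed complex.
Let $K=Q_k$ and $X=\{|t|\leq1\}$. Note that $\Gamma_X\subseteq\Gamma_\rtc$.

Let $h\in\Gamma_\rsc$ annihilate $\ker_\rtc K^\dagger$. Then $Q_{k+1}h=0$. By Theorem \ref{thmNoncompact}b, $h=K\lambda$ on $X$ with $\lambda\in\Gamma_\rc$.
Hence $h-K\lambda=h_++h_-$, where $h_\pm\in\Gamma_\pm$ is supported in $\{\pm t\geq1\}$ and $Q_{k+1}h_\pm=0$.
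Causality gives $h_\pm\in K\Gamma_\pm$, so $h\in K\Gamma_\rsc$. Thus $Q_k$ satisfies the $\rsc$-alternative. By Lemma \ref{lemShift}, $Q_{k+1}$ satisfies the $\rc$-alternative.

Now let $v\in\Gamma$ annihilate $\ker_\rc Q_{k+1}$. Then $K^\dagger v=0$, so $w=K^\dagger(\chi v)$ lies in $\Gamma_X$.
If $\lambda\in\Gamma_\rc$ and $K\lambda=0$ on $X$, then $\chi K\lambda\in\ker_\rc Q_{k+1}$, because $\chi$ is locally constant outside $X$.
Hence $\la\lambda,w\ra=\la\chi K\lambda,v\ra=0$. By Theorem \ref{thmNoncompact}c, $w=K^\dagger\omega$ with $\omega\in\Gamma_X$. In the decomposition
\[
v=(\chi v-\omega)+\big((1-\chi)v+\omega\big)
\]
the first term lies in $\ker_\rfc K^\dagger$ and the second in $\ker_\rpc K^\dagger$. By causality both are in the range of $Q_{k+1}^\dagger$.
\end{proof}

\begin{theorem}\label{thmDuality}
Let $(F,Q)$ be a causal complex on a globally hyperbolic spacetime. Suppose that it is $\bbC$-exact in at least one of any three consecutive degrees.
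Then for every $k$ the pairings
\[
\HH^k_\rsc\times\cH^k_\rtc\,,\qquad\HH^k_\rtc\times\cH^k_\rsc\,,\qquad\HH^k_\rc\times\cH^k_\all\,,\qquad\HH^k_\all\times\cH^k_\rc
\]
are non-degenerate in both arguments.
\end{theorem}

\begin{proof}
By Lemma \ref{lemRange}, $Q_j$ satisfies the $\rc$-alternative if the complex is $\bbC$-exact in one of the degrees $j-1,j,j+1$.
It satisfies the $\all$-alternative if the complex is $\bbC$-exact in one of the degrees $j,j+1,j+2$.
So both alternatives hold for every $j$. By Lemma \ref{lemShift}, so do the $\rsc$- and $\rtc$-alternatives.
The transposed complex satisfies the same hypotheses, which gives non-degeneracy in the second argument.
\end{proof}

The de Rham complex is causal, with the codifferential $\delta$ as witness, and it is $\bbC$-exact in every degree.
In this case the theorem is the duality of \cite{Ben16,Kha16}.

\section{Classical observables for linear gauge theories}\label{secObs}

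\subsection{Optimality}
By a {\em linear gauge theory} we mean a causal complex whose fields are placed in degree $0$.
The operator $P=Q_0$ gives the field equation, $K=Q_{-1}$ the gauge transformations, and $Q_{-2}$ their reducibility.
The operator $Q_1$ gives the Noether identities. The gauge classes of solutions and the observables are
\[
\HH^0_\all=\ker P\big/K\Gamma\,,\qquad\E=\cH^0_\rc=\ker_\rc K^\dagger\big/P^\dagger\Gamma_\rc\,.
\]
Separability is thus the $\all$-alternative for $K$, and non-redundancy is the $\rc$-alternative for $P^\dagger$.

The theory is {\em Lagrangian} if $F^{1-k}=(F^k)^*$ and $Q_{-k}=Q_k^\dagger$ for all $k$. It is then determined by the $Q_k$ with $k\leq0$.
Suppose that the bundles carry non-degenerate symmetric forms, which identify them with their duals. Suppose also that the operators
\begin{equation}\label{eqGaugeFixed}
P+KK^\dagger\,,\qquad Q_k^\dagger Q_k+Q_{k-1}Q_{k-1}^\dagger\quad(k\leq-1)
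\end{equation}
are normally hyperbolic. Then causality is automatic: in Remark \ref{remWitness} take for $Y:\Gamma(F^{k+1})\to\Gamma(F^k)$
the identity if $k=0$, and $Q_k^\dagger$ otherwise. For $F^{-2}=0$ this is the usual form of the framework of \cite{HS13}.

In a Lagrangian theory $\E=\HH^1_\rc$, and \eqref{eqG} is an isomorphism $G:\E\to\HH^0_\rsc$.
The Poisson structure is $(\alpha,\beta)\mapsto\la G\alpha,\beta\ra$. The inverse of $G$ is $[h]\mapsto[P((1-\chi)h)]$, so the corresponding form on $\ker_\rsc P$ is
\[
\varpi(h,h')=\la h,P((1-\chi)h')\ra\,.
\]
By Green's identity this is, up to normalization, the flux of the presymplectic current through a Cauchy surface.
We write $\HH^k_\infty$ for the cohomology of the quotient complex $\Gamma/\Gamma_\rsc$.
If $F^{-2}=0$, then $\HH^{-1}_\infty$ is the space of solutions of $K\lambda=0$ defined outside some spacelike compact set,
two of them being identified if they agree outside a larger one.

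\begin{theorem}\label{thmOptimal}
Consider a linear gauge theory on a globally hyperbolic spacetime.
\begin{enumerate}
\item[a.] If it is $\bbC$-exact in degree $-1$, then $\E$ separates gauge classes of solutions.
\item[b.] If it is $\bbC$-exact in degree $2$, then $\E$ is non-redundant.
\item[c.] If it is Lagrangian and $(Q_{-2},K)$ is $\bbC$-exact, then $\E$ is optimal.
The radical of $\varpi$ is $\Gamma_\rsc\cap K\Gamma$, and the radical of the Poisson structure is isomorphic to
$\operatorname{coker}\big(\HH^{-1}_\all\to\HH^{-1}_\infty\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement a is Lemma \ref{lemRange}a with $k=-1$, and b is Lemma \ref{lemRange}b with $k=2$.
In the Lagrangian case $(Q_1,Q_2)=(K^\dagger,Q_{-2}^\dagger)$, so both hypotheses hold in c.

Since $G$ is bijective, $h\in\ker_\rsc P$ lies in the radical of $\varpi$ if and only if it annihilates $\E$. By a, this means $h\in K\Gamma$.
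Therefore $G$ maps the radical of the Poisson structure onto $\ker(\HH^0_\rsc\to\HH^0_\all)$.
The long exact sequence of $0\to\Gamma_\rsc\to\Gamma\to\Gamma/\Gamma_\rsc\to0$ identifies this kernel with the stated cokernel.
\end{proof}

\begin{remark}
The proof of a does not use causality. By Lemma \ref{lemCovariant}, if the symbols of $Q_{-2}$ and $K$ are Lorentz covariant, the hypothesis in c
need only be checked at real covectors. The terms of lower order may contain arbitrary background fields.
\end{remark}

\subsection{Generalized vector potential and Faraday tensor}
For the vector potential of degree $k$, take $F^{-j}=\bw^{k-j}T^*M$ for $j\geq0$, with $\dd$ in negative degrees and $P=\delta\dd$.
The operators \eqref{eqGaugeFixed} all equal $\delta\dd+\dd\delta$. Exterior multiplication by a non-zero complex covector is exact, so Theorem \ref{thmOptimal}c applies.
The same holds after twisting by a flat bundle with a parallel metric, as in \cite{CMSS26}.

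For the Faraday tensor of degree $k$, take the non-Lagrangian complex
\[
0\to\Omega^k\xrightarrow{(\dd,\delta)}\Omega^{k+1}\oplus\Omega^{k-1}\xrightarrow{\dd\oplus\delta}\Omega^{k+2}\oplus\Omega^{k-2}\to\cdots,
\]
where $\Omega^j$ now denotes the $j$-forms on $M$. A witness is $(\alpha,\beta)\mapsto\delta\alpha+\dd\beta$ in degree $1$ and $\delta\oplus\dd$ in higher degrees.
Contraction with a non-zero complex vector is also exact, so the complex is $\bbC$-exact outside the degrees $0$ and $1$.
Theorem \ref{thmOptimal}a,b applies. We thus recover both optimality theorems of \cite{Ben16}, with no hypothesis on covers.

\subsection{Linearized gravity and Yang--Mills fields}
Let $m\geq3$. Consider a metric $g$, a connection $\mathcal A$ with curvature $\mathcal F$ and compact structure group,
and a scalar field $\Phi$ in an orthogonal representation with an invariant potential $\mathcal V$.
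Suppose that they solve the field equations of the Lagrangian
\[
R_g-2\Lambda-|\mathcal F|^2-|\dd_{\mathcal A}\Phi|^2-\mathcal V(\Phi)\,,
\]
and that $(M,g)$ is globally hyperbolic. Let $P$ be the Hessian of the action, acting on perturbations $(h,a,\phi)$.
Invariance under diffeomorphisms and gauge transformations gives $PK=0$, where
\[
K(\xi,\lambda)=\big(\mathcal L_\xi g\,,\ \iota_\xi\mathcal F+\dd_{\mathcal A}\lambda\,,\ \iota_\xi\dd_{\mathcal A}\Phi-\lambda\cdot\Phi\big)\,.
\]
We allow the following variants. The connection or the scalar may be absent. The metric may be an arbitrary fixed globally hyperbolic one, in which case $h$ and $\xi$ are dropped.
One may also add $p$-forms $\mathcal B$, $p\geq1$, with Lagrangian $-|\dd\mathcal B|^2$. Then $K$ acquires a component $\iota_\xi\dd\mathcal B+\dd\eta$, with $\eta$ a $(p-1)$-form,
and the complex continues to the left by $\dd$.

\begin{theorem}\label{thmGravity}
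Each of these theories, linearized around any globally hyperbolic solution, satisfies the hypotheses of Theorem \ref{thmDuality} and of Theorem \ref{thmOptimal}c.
In particular its observables are optimal.

For linearized gravity on a globally hyperbolic Einstein spacetime, a spacelike compact solution lies in the radical of the presymplectic form
if and only if it equals $\mathcal L_\xi g$ for some smooth vector field $\xi$. The radical of the Poisson structure is isomorphic to the space of germs of Killing fields
at spacelike infinity, modulo those which extend to Killing fields on $M$.
\end{theorem}

\begin{proof}
The first order symbol of $K$ is $(\xi,\lambda)\mapsto(\zeta\otimes\xi^\flat+\xi^\flat\otimes\zeta,\ \zeta\otimes\lambda,\ 0)$.
It is injective for complex $\zeta\neq0$, since a product of non-zero linear forms is non-zero.
Each form field adds a direct summand $\zeta\wedge$ to the symbol sequence. So the complex is $\bbC$-exact in all degrees $\leq-1$, and by transposition in all degrees $\geq2$.

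It remains to check \eqref{eqGaugeFixed}. In the quadratic action, the terms which couple different fields contain at most one derivative.
The off-diagonal entries of $K$ have order zero. Hence the principal parts of \eqref{eqGaugeFixed} are block diagonal.
On symmetric tensors use the form $h^{ab}\bar h'_{ab}$, where $\bar h=h-\frac12g\operatorname{tr}h$. It is non-degenerate for $m\geq3$.
After rescaling the forms on the various blocks by constants, the gravitational block is, modulo terms of lower order,
\[
Ph=-\nabla^a\nabla_ah+\mathcal L_{(\operatorname{div}\bar h)^\sharp}g\,,\qquad K^\dagger h=-(\operatorname{div}\bar h)^\sharp\,,\qquad K^\dagger K\xi=-\nabla^a\nabla_a\xi\,.
\]
The other blocks have the principal parts of the vector potential and of the scalar wave equation.
So all operators \eqref{eqGaugeFixed} are normally hyperbolic. The last two statements are Theorem \ref{thmOptimal}c for $K\xi=\mathcal L_\xi g$.
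\end{proof}

In the notation of \cite{FH13}, the radical of the presymplectic form is therefore exactly the space $\hat{\mathcal G}(M)$ of spacelike compact perturbations
generated by arbitrary vector fields, whatever the Cauchy surface.

\begin{example}
The Poisson structure of linearized gravity is non-degenerate if there are no non-zero germs of Killing fields at spacelike infinity.
It is also non-degenerate on four-dimensional Minkowski spacetime, where all such germs extend.
On Schwarzschild spacetime of positive mass, either the exterior or the Kruskal extension, the Cauchy surface $\bbR\times\mathbb S^2$ has two ends.
The Killing fields on any connected open subset are the restrictions of the four-dimensional space of global ones.
The radical of the Poisson structure therefore has dimension $4+4-4=4$.
\end{example}

\subsection{Theories whose observables are not optimal}
In Minkowski spacetime with coordinates $(t,x,y,z)$, consider
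\[
M=\big\{t^2<z^2+\max(x-1,0)^2\big\}\,.
\]
This is the domain of dependence of the complement, in $\{t=0\}$, of the half-plane $\{z=0,\ x\leq1\}$.
That complement is star-shaped. So $M$ is globally hyperbolic and diffeomorphic to $\bbR^4$, and in particular it has a finite good cover.

Let $e_0,e_1,e_2$ be an orthonormal basis of $\bbC^3$ for a Hermitian form of signature $(-,+,+)$. On functions with values in $\bw^\bullet\bbC^3$ define
\[
D=e_0\wedge\partial_t+e_1\wedge\partial_z+e_2\wedge(\partial_x+i\partial_y)\,,
\]
and write $D_j$ for its restriction to degree $j$. We regard the bundles as real, with the real part of the induced Hermitian form. Then
\[
D^2=0\,,\qquad DD^\dagger+D^\dagger D=\partial_t^2-\partial_x^2-\partial_y^2-\partial_z^2\,.
\]
So the complex of $D$ is causal. Its symbol sequence is exact at every real $\zeta\neq0$, the symbol being exterior multiplication by a non-zero vector.

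Let $\mathcal T_k$ be the Lagrangian theory with $F^{-j}=\bw^{k-j}\bbC^3$ for $j\geq0$, with $D$ in negative degrees and $P=D^\dagger D$.
All operators \eqref{eqGaugeFixed} equal the wave operator. Thus $\mathcal T_k$ satisfies the hypotheses of Theorem \ref{thmOptimal}c,
except that exactness is known only at real covectors.

\begin{theorem}\label{thmCounter}
On the spacetime $M$ above, the observables of $\mathcal T_1$ do not separate gauge classes of solutions, and those of $\mathcal T_2$ are redundant.
\end{theorem}

\begin{proof}
Put $q=x+iy$. The set $M\cap\{x\leq1\}$ is the union of two disjoint sets $M\cap\{x\leq1,\ \pm z>|t|\}$, both closed in $M$.
Choose $\theta\in C^\infty(M)$ equal to $1$ near the first and to $0$ near the second. Then $D\theta$ is supported in $\{x>1\}$.

Let $M^\pm=M\cap(\{x>1\}\cup\{\pm z>|t|\})$. These open sets cover $M$, and $q:M^\pm\to\bbC$ is a surjective submersion with connected fibres.
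Hence a function $\lambda$ with $D\lambda=0$ is a holomorphic function of $q$ on each $M^\pm$. The two functions agree for $x>1$, hence everywhere.
So the solutions of $D_0\lambda=0$ on $M$ are the entire functions of $q$. Likewise, those on $M\cap\{q\neq0\}$ are the functions of $q$ holomorphic on $\bbC\setminus\{0\}$.

For $\mathcal T_1$, consider the smooth section $u=q^{-1}D\theta$. The entire functions $f_n(q)=(1-e^{-nq})/q$ converge to $1/q$ locally uniformly for $x>0$.
Therefore $D(f_n\theta)=f_nD\theta\to u$ in $\Gamma$. It follows that $Pu=0$ and that every observable vanishes on $u$.

Suppose that $u=D\lambda$. Then $\lambda-\theta/q=f(q)$ on $M\cap\{q\neq0\}$, with $f$ holomorphic on $\bbC\setminus\{0\}$.
Near the point $(0,0,0,-2)$ we have $\theta=0$, so $f$ is bounded near $q=0$. Near $(0,0,0,2)$ we have $\theta=1$, so $f+1/q$ is bounded near $q=0$.
This is impossible, and $u$ is not pure gauge.

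For $\mathcal T_2$, non-redundancy is the $\rc$-alternative for $P=P^\dagger$. By Lemma \ref{lemShift} this is equivalent to the $\rsc$-alternative for $K=D_1$.
By the same lemma, applied to the complex of $D$, it is equivalent to the $\rc$-alternative for $D_2$.
Identify $\bw^3\bbC^3$ with $\bbC$, and pair $\bw^j\bbC^3$ with $\bw^{3-j}\bbC^3$ by the real part of the wedge product. The transpose of $D_2$ is then $-D_0$.

Let $\varphi$ be a smooth radial function on Euclidean $\bbR^4$, with integral $1$ and support in the ball of radius $1/2$. Put
\[
\alpha(t,x,y,z)=\varphi(t,x,y,z-2)-\varphi(t,x,y,z+2)\,.
\]
Then $\alpha\in C^\infty_\rc(M)$ annihilates all functions of $q$, hence the kernel of $D_0$. Suppose that $\alpha=D_2\beta$ with $\beta$ compactly supported in $M$.
The mean value property and an integration by parts give
\[
1=\int_M\theta\,e^{-nq}\alpha=-\int_Me^{-nq}\,D\theta\wedge\beta\,.
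\]
The right-hand side tends to $0$ as $n\to\infty$, because $|e^{-nq}|\leq e^{-n}$ on the support of $D\theta$. So the alternative fails.
\end{proof}

\begin{remark}
The number three in Theorem \ref{thmDuality} is sharp. On the same $M$, consider the real complex $D'=e_0\wedge\partial_t+e_1\wedge\partial_z$ on $\bw^\bullet\bbR^2$.
It is concentrated in degrees $0,1,2$, so it is $\bbC$-exact in one of any four consecutive degrees.
It is causal: contraction with the covector dual to $e_0$ is a witness with $\Delta=\partial_t$, and $\partial_t$ is inverted by integration along its timelike integral curves.

The smooth section $u=(x-1)^{-1}D'\theta$ is the limit of $D'(f_n\theta)$, where $f_n$ is a smooth function of $x$ equal to $(x-1)^{-1}$ for $x\geq1+1/n$.
So $u$ annihilates $\ker_\rc D'^\dagger$. If $u=D'\lambda$, then $\lambda-\theta/(x-1)$ is constant on the fibres of $q$ over $x>1$.
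This gives $\lambda(0,x,0,2)-\lambda(0,x,0,-2)=(x-1)^{-1}$ for $x>1$ close to $1$, contradicting the continuity of $\lambda$.
Hence $\HH^1_\all\times\cH^1_\rc$ is degenerate, and by Lemma \ref{lemShift} so is $\HH^2_\rtc\times\cH^2_\rsc$.
\end{remark}

\end{document}
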